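\documentclass{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invariant factors of matrix products]{Invariant factors of matrix products over an integrally closed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an integrally closed domain. We prove that Horn's divisibility relations characterize the possible Smith normal forms of square matrices $A,$ $B$ and $AB$ over $R$ if and only if $R$ is a Schreier domain. In particular these relations solve the product problem for invariant factors over every elementary divisor domain, and even over every GCD domain. For nonsingular matrices, we show that they give the complete answer if and only if $(1+tR)^{-1}R$ is a Schreier domain for each nonzero nonunit $t.$ Over these rings we also determine which direct sums of cyclic torsion modules in Smith form are extensions of two given ones. Finally we give a Pr\"ufer domain over which the relations are not sufficient for nonsingular matrices.
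\end{abstract}
\maketitle

\bigskip
The product problem for invariant factors asks which triples of diagonal matrices are the Smith normal forms of two $n\times n$ matrices $A,$ $B$ and of their product $AB.$ We call these triples \textit{realizable}. Horn's inequalities, written as divisibility relations, define the \textit{Horn triples}. This paper deals with two conditions on a domain $R$:
\begin{enumerate}
\item[(P1)] For every $n,$ the realizable triples are exactly the Horn triples.
\item[(P2)] For every $n,$ the nonsingular realizable triples are exactly the nonsingular Horn triples.
\end{enumerate}

In \cite{Kle}, T. Klein solved the problem for nonsingular matrices over a discrete valuation ring in terms of Littlewood--Richardson coefficients. The solution extends to principal ideal domains, one prime at a time (see R.C. Thompson \cite{Tho}). So, by the theorems of A. Klyachko \cite{Kly} and of A. Knutson and T. Tao \cite{KnTa}, these rings satisfy (P2); see the survey \cite{Ful}. Explicit matrices were constructed in \cite{AzSa} and \cite{App}, and in \cite{ApWh} for rings with a real valuation. Partial results over Dedekind domains are in \cite{Ens}.

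The natural setting of the problem is the class of elementary divisor domains, over which all matrices have a Smith normal form. In \cite{CaQu}, C. Caldeira and J.F. Queir\'o showed that the divisibility relations are still necessary over these rings. To our knowledge their sufficiency has remained open, even for nonsingular matrices. The classical argument is not available, since such a ring need not have any prime element. We prove the sufficiency, and we determine all the integrally closed domains which satisfy (P1), and all those which satisfy (P2).

In section~\ref{S:pre}, we fix the notation, state the known results that we use, and check that Horn's relations are necessary over any integrally closed domain.

In section~\ref{S:hive}, we attach three free modules to a hive with entries in the quotient field of a domain. Each of them has a chain of pure submodules with cyclic factors, and these chains provide stacked bases for any two of the modules. This yields matrix identities which hold over every commutative ring.

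In section~\ref{S:sch}, we show that an integrally closed domain satisfies (P1) if and only if it is a Schreier domain (Theorem~\ref{T:main}). The solution of the product problem over elementary divisor domains, B\'ezout domains and GCD domains follows (Corollary~\ref{C:gcd}).

In section~\ref{S:nons}, we characterize (P2) (Theorem~\ref{T:nons}), we apply the result to extensions of modules, and we give examples.

\section{Preliminaries}
\label{S:pre}
Rings are commutative and have an identity, $\mathbb N$ contains $0,$ and $0^0=1.$ The quotient field of a domain $R$ is denoted by $F.$ Following P.M. Cohn \cite{Coh}, a nonzero element $z$ of $R$ is \textit{primal} if, whenever $z\mid xy$ with $x,y$ nonzero, we can write $z=fg$ with $f\mid x$ and $g\mid y.$ A \textit{Schreier domain} is an integrally closed domain whose nonzero elements are primal. Elementary divisor domains are B\'ezout, B\'ezout domains are GCD domains, and GCD domains are Schreier. A noetherian domain is Schreier if and only if it is factorial \cite{Coh}.

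A \textit{chain of length} $n$ in a ring $R$ is a sequence $a=(a_1,\dots,a_n)$ with
\[Ra_1\subseteq Ra_2\subseteq\dots\subseteq Ra_n.\]
Thus its zero terms, if any, come first. We put $D_a=\diag(a_1,\dots,a_n).$ For $I\subseteq\{1,\dots,n\}$ we put $a_I=\prod_{i\in I}a_i,$ and we write $I'$ for the complement of $I.$ A \textit{triple of length} $n$ consists of three chains $(a,b,c)$ of length $n.$ Over a domain, it is \textit{nonsingular} if none of its terms is zero. It is \textit{realizable} if there are $n\times n$ matrices $A,B$ over $R$ such that $A,$ $B,$ $AB$ are equivalent to $D_a,$ $D_b,$ $D_c$ respectively. This means that
\begin{equation}\label{E:real}
D_aUD_b=VD_cW\quad\hbox{for some }U,V,W\in\GL_n(R).
\end{equation}
Multiplying the terms by units does not affect this property.

For $I=\{i_1<\dots<i_r\},$ let $\lambda(I)$ be the partition $(i_r-r,\dots,i_1-1).$ For $0\leq r\leq n,$ let $T^n_r$ be the set of all $(I,J,K),$ where $I,J,K$ are $r$-element subsets of $\{1,\dots,n\},$ such that the Littlewood--Richardson coefficient of $\lambda(K)$ in the product of $\lambda(I)$ and $\lambda(J)$ is nonzero. These are the sets which Horn defined recursively (see \cite{Ful}). We say that $(a,b,c)$ is a \textit{Horn triple} if
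\begin{equation}\label{E:horn}
c_K\mid a_Ib_J\quad\hbox{and}\quad a_{I'}b_{J'}\mid c_{K'}\qquad\hbox{for all }(I,J,K)\in T^n_r,\ 0\leq r\leq n.
\end{equation}
The cases $r=0$ and $r=n$ say that $\prod a_i\prod b_i$ and $\prod c_i$ divide each other. When this holds for a nonsingular triple over a domain, the two relations attached to any $(I,J,K)$ are equivalent. The first relations for $r=1$ and the second relations for $r=n-1$ are
\begin{equation}\label{E:weyl}
c_{i+j-1}\mid a_ib_j\ \ (i+j\leq n+1),\qquad a_ib_j\mid c_{i+j-n}\ \ (i+j\geq n+1).
\end{equation}

A \textit{numerical Horn triple} consists of three nonincreasing sequences $(\alpha,\beta,\gamma)$ of $n$ elements of $\mathbb N\cup\{\infty\}$ such that, for the same $(I,J,K),$
\begin{equation}\label{E:num}
\sum_{K}\gamma_k\leq\sum_{I}\alpha_i+\sum_{J}\beta_j\quad\hbox{and}\quad
\sum_{I'}\alpha_i+\sum_{J'}\beta_j\leq\sum_{K'}\gamma_k.
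\end{equation}
It is \textit{finite} if $\infty$ does not occur.

Let $\eps_1,\eps_2,\eps_3$ be the standard basis of $\mathbb Z^3,$ and $\Delta_m=\{p\in\mathbb N^3\mid p_1+p_2+p_3=m\}.$ If $h$ is a function on $\Delta_n$ and $q\in\Delta_{n-2},$ we write $h_{st}(q)=h(q+\eps_s+\eps_t).$ An \textit{integer hive} \cite{KnTa} is a map $H:\Delta_n\rightarrow\mathbb Z$ such that
\[H_{st}(q)+H_{su}(q)\geq H_{ss}(q)+H_{tu}(q)\]
for all $q\in\Delta_{n-2}$ and $\{s,t,u\}=\{1,2,3\}.$ Similarly, for a domain $R,$ an $R$-\textit{hive} is a map $h:\Delta_n\rightarrow F^\times$ such that all the quotients
\[\rho_s(q)=\frac{h_{st}(q)h_{su}(q)}{h_{ss}(q)h_{tu}(q)}\]
belong to $R.$ It has \textit{boundary} $(a,b,c)$ if, for $0\leq i\leq n,$
\begin{equation}\label{E:bd}
\begin{gathered}
h(n-i,i,0)=a_1\cdots a_i,\qquad h(n-i,0,i)=c_1\cdots c_i,\\
h(0,n-i,i)=a_1\cdots a_n\,b_1\cdots b_i.
\end{gathered}
\end{equation}
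The boundary of an integer hive is defined by the same formulas, with sums in place of products.

The next theorem gathers results of \cite{Kle}, \cite{Kly} and \cite{KnTa}; see \cite{Ful} and \cite[Theorem 1]{Buc}. Each of its conditions expresses the nonvanishing of a Littlewood--Richardson coefficient.

\begin{theorem}
\label{T:class}
Let $\alpha,\beta,\gamma$ be nonincreasing sequences in $\mathbb N^n,$ and let $\mathcal O$ be a discrete valuation ring with prime element $\pi.$ The following conditions are equivalent:
\begin{enumerate}
\item $(\alpha,\beta,\gamma)$ is a numerical Horn triple.
\item $(\alpha,\beta,\gamma)$ is the boundary of an integer hive.
\item The triple $((\pi^{\alpha_i}),(\pi^{\beta_i}),(\pi^{\gamma_i}))$ is realizable over $\mathcal O.$
\end{enumerate}
\end{theorem}

To handle singular matrices we use an interpolation theorem of H. Bercovici, W.S. Li and D. Timotin \cite[Proposition 3.2]{BLT}. Suppose that $(\alpha',\beta',\gamma')$ satisfies all the first inequalities in (\ref{E:num}) and that $(\alpha'',\beta'',\gamma'')$ satisfies all the second ones, the six sequences being nonincreasing and in $\mathbb N^n.$ Their theorem gives a numerical Horn triple, each term of which lies between the corresponding terms of these two triples.

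\begin{lemma}
\label{L:fin}
The infinite terms of a numerical Horn triple can be replaced by integers so as to obtain a finite numerical Horn triple.
\end{lemma}
\textbf{Proof.}
Let $m\geq1$ be an integer which bounds the finite terms of $(\alpha,\beta,\gamma).$ Define $\alpha',\beta',\gamma''$ by replacing $\infty$ with $2nm,$ and $\alpha'',\beta'',\gamma'$ by replacing $\infty$ with $m.$ Consider one of the inequalities required by the interpolation theorem. Its left side is at most $2nm,$ so it holds if a term of its right side has been replaced. If no such term has been replaced, then by (\ref{E:num}) no term of its left side has been replaced either, and it holds by hypothesis. So the interpolation theorem applies, and it leaves the finite terms unchanged. \qed

\bigskip
For elementary divisor domains, the necessity of the divisibility relations is due to Caldeira and Queir\'o \cite{CaQu}. We need it in the following form.

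\begin{proposition}
\label{P:nec}
Over an integrally closed domain $R,$ every realizable triple is a Horn triple.
\end{proposition}
\textbf{Proof.}
Assume (\ref{E:real}). First let $R$ be a discrete valuation ring with prime element $\pi,$ and let $\alpha,\beta,\gamma$ be the valuations of $a,b,c.$ Replace the zero terms of $a$ and $b$ with $\pi^N.$ Then $D_aUD_b$ becomes a nonsingular matrix, whose invariant factors have valuations $\gamma(N),$ say. The matrix is unchanged modulo $\pi^N,$ so $\min(\gamma_i(N),N)=\min(\gamma_i,N)$ for each $i.$ Hence $\gamma(N)$ tends to $\gamma$ as $N\rightarrow\infty.$ We apply Theorem~\ref{T:class} for each $N$ and get (\ref{E:num}) in the limit.

In general, there is a finitely generated subring of $R$ in which $a,b,c$ are chains and (\ref{E:real}) holds. Its integral closure $R_1$ is contained in $R,$ and it is a Krull domain by the Mori--Nagata theorem. If $R_1$ is not a field, it is the intersection of a nonempty family of discrete valuation rings of its quotient field. The relations (\ref{E:horn}) hold in each of them, and so in $R_1.$ If $R_1$ is a field, they hold in $R_1[[X]],$ and so again in $R_1.$ \qed

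\bigskip
The next lemma will take the place of prime factorization. It rests on the theorem of E.G. Effros, D.E. Handelman and C.L. Shen (\cite{EHS}, \cite[Theorem 3.19]{Goo}): a directed, unperforated, partially ordered abelian group with the Riesz decomposition property is a direct limit of ordered groups of the form $(\mathbb Z^k,\mathbb N^k).$

\begin{lemma}
\label{L:riesz}
Let $u_1,\dots,u_m$ be nonzero elements of a Schreier domain $R,$ and let $Z$ be a finite set of vectors $z\in\mathbb Z^m$ such that $\prod_i u_i^{z_i}\in R.$ Then there exist nonzero $x_1,\dots,x_k\in R$ and $w^1,\dots,w^k\in\mathbb N^m$ such that:
\begin{enumerate}
\item $u_i$ is an associate of $\prod_l x_l^{w^l_i}$ for each $i.$
\item $\sum_i z_iw^l_i\geq0$ for each $z\in Z$ and each $l.$
\end{enumerate}
\end{lemma}
\textbf{Proof.}
The group $G=F^\times/R^\times,$ ordered by divisibility, is directed. It is unperforated because $R$ is integrally closed, and it has the Riesz decomposition property because the nonzero elements of $R$ are primal. So it is a direct limit as above. At some stage of the direct system, the classes of the $u_i$ come from elements $v_i$ of the positive cone. The finitely many elements $\sum_i z_iv_i$ $(z\in Z)$ are mapped into the positive cone of $G.$ By passing to a later stage $(\mathbb Z^k,\mathbb N^k),$ we may assume that they lie in $\mathbb N^k.$ Let $x_l\in R$ represent the image in $G$ of the $l$-th basis vector, and let $w^l_i$ be the $l$-th coordinate of $v_i.$ \qed

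\section{Hives and stacked bases}
\label{S:hive}
We call a square matrix \textit{special} if permutations of its rows and of its columns make it triangular with diagonal entries $\pm1.$ Such a matrix has determinant $\pm1.$ The aim of this section is the following theorem, where $R$ is an arbitrary domain.

\begin{theorem}
\label{T:hive}
If $(a,b,c)$ is the boundary of an $R$-hive, then $D_aUD_b=VD_cW$ for some special matrices $U,V,W$ over $R.$
\end{theorem}

The three-term relations used below are modelled on the description of triples of flags by V. Fock and A. Goncharov \cite[Section 9]{FoGo}. Over $\mathbb C[[X]],$ the correspondence between hives and triples of lattices is due to J. Kamnitzer \cite{Kam}, and A. Goncharov and L. Shen \cite{GoSh} obtained it from configurations of flags. The argument given here is direct, and it requires no valuation and no genericity.

Fix an $R$-hive $h.$ Let $E$ be the $F$-vector space with generators $e(p),$ $p\in\Delta_{n-1},$ and relations
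\begin{equation}\label{E:rel}
\frac{e(q+\eps_1)}{h_{23}(q)}+\frac{e(q+\eps_2)}{h_{13}(q)}+\frac{e(q+\eps_3)}{h_{12}(q)}=0,\qquad q\in\Delta_{n-2}.
\end{equation}
There are $n(n+1)/2$ generators and $n(n-1)/2$ relations, so $\dim E\geq n.$ For $s\in\{1,2,3\}$ we put
\[g_s(p)=h(p+\eps_s)\,e(p),\qquad L_s=\sum_{p\in\Delta_{n-1}}R\,g_s(p).\]
An $s$-\textit{transversal} is a subset of $\Delta_{n-1}$ on which the coordinate $p_s$ takes each of the values $0,\dots,n-1$ exactly once.

\begin{lemma}
\label{L:basis}
If $P$ is an $s$-transversal, then $(g_s(p))_{p\in P}$ is a basis of the $R$-module $L_s.$ The transition matrix between two such bases of $L_s$ is special.
\end{lemma}
\textbf{Proof.}
Let $\{s,t,u\}=\{1,2,3\}.$ Multiplying (\ref{E:rel}) by $h_{st}(q)h_{su}(q),$ we get
\begin{equation}\label{E:three}
g_s(q+\eps_t)+g_s(q+\eps_u)+\rho_s(q)\,g_s(q+\eps_s)=0.
\end{equation}
Let $M_m$ be the submodule generated by the $g_s(p)$ with $p_s\geq n-m,$ so that
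\[\{0\}=M_0\subseteq M_1\subseteq\dots\subseteq M_n=L_s.\]
For $1\leq m\leq n,$ the points $p\in\Delta_{n-1}$ with $p_s=n-m$ form a row. Two consecutive points of this row are of the form $q+\eps_t$ and $q+\eps_u,$ where $q_s=n-m.$ Then $g_s(q+\eps_s)\in M_{m-1}.$ Since $\rho_s(q)\in R,$ relation (\ref{E:three}) shows that the elements $g_s(p)$ of the row are all equal, up to sign, modulo $M_{m-1}.$ So $M_m/M_{m-1}$ is cyclic and any one of them generates it.

By induction on $m,$ the $g_s(p)$ with $p\in P$ and $p_s\geq n-m$ generate $M_m.$ In particular the $n$ elements $g_s(p),$ $p\in P,$ generate $L_s.$ Hence they span $E,$ and they are linearly independent because $\dim E\geq n.$ If two transversals are ordered by decreasing values of $p_s,$ the above congruences show that the transition matrix is triangular with diagonal entries $\pm1.$ \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:hive}.}
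The three sides of $\Delta_{n-1}$ consist of the points
\[p^a_i=(n-i,i-1,0),\quad p^b_i=(0,n-i,i-1),\quad p^c_i=(n-i,0,i-1),\]
where $1\leq i\leq n.$ The first side is an $s$-transversal for $s=1,2,$ the second for $s=2,3,$ and the third for $s=1,3.$ Let $G^a_s$ be the row $(g_s(p^a_1),\dots,g_s(p^a_n)),$ and define $G^b_s$ and $G^c_s$ likewise. From (\ref{E:bd}) we get
\[G^a_2=G^a_1D_a,\qquad G^b_3=G^b_2D_b,\qquad G^c_3=G^c_1D_c.\]
Lemma~\ref{L:basis}, applied to $L_2,$ $L_1$ and $L_3,$ gives special matrices $U,V,W$ with
\[G^b_2=G^a_2U,\qquad G^c_1=G^a_1V,\qquad G^b_3=G^c_3W.\]
Therefore $G^a_1D_aUD_b=G^b_3=G^a_1VD_cW.$ Since $G^a_1$ is a basis of $L_1,$ the theorem follows. \qed

\begin{example}
\textnormal{For $n=2$ we have $a_1a_2b_1b_2=c_1c_2,$ and the three quotients are $\rho_1=c_1/(a_2b_1),$ $\rho_2=a_1b_1/c_1$ and $\rho_3=a_2b_1/c_2.$ The identity reads}
\[D_a\begin{pmatrix}0&-1\\1&-\rho_2\end{pmatrix}D_b=
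\begin{pmatrix}1&-\rho_1\\0&-1\end{pmatrix}D_c\begin{pmatrix}-1&0\\-\rho_3&1\end{pmatrix}.\]
\end{example}

In the next proposition the elements $x_l$ need not be comaximal, and they may be zero.

\begin{proposition}
\label{P:univ}
Let $R$ be any ring, $(x_l)$ a finite family of elements of $R,$ and $(\alpha^l,\beta^l,\gamma^l)$ a finite numerical Horn triple of length $n$ for each $l.$ Put
\[a_i=\prod_lx_l^{\alpha^l_i},\qquad b_i=\prod_lx_l^{\beta^l_i},\qquad c_i=\prod_lx_l^{\gamma^l_i}.\]
\begin{enumerate}
\item If $R$ is a domain and the $x_l$ are nonzero, then $(a,b,c)$ is the boundary of an $R$-hive.
\item In all cases, $(a,b,c)$ is realizable over $R.$
\end{enumerate}
\end{proposition}
\textbf{Proof.}
(1) By Theorem~\ref{T:class}, $(\alpha^l,\beta^l,\gamma^l)$ is the boundary of an integer hive $H^l.$ We take $h(p)=\prod_lx_l^{H^l(p)}.$

(2) If the $x_l$ are the indeterminates of a polynomial ring over $\mathbb Z,$ then (\ref{E:real}) follows from (1) and Theorem~\ref{T:hive}. The general case follows because ring homomorphisms preserve (\ref{E:real}). \qed

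\section{Products of matrices over Schreier domains}
\label{S:sch}
Here is our main result.

\begin{theorem}
\label{T:main}
For an integrally closed domain $R,$ the following conditions are equivalent:
\begin{enumerate}
\item $R$ is a Schreier domain.
\item A triple of any length is realizable over $R$ if and only if it is a Horn triple.
\item Every Horn triple of length $3$ is realizable over $R.$
\end{enumerate}
\end{theorem}

We begin by factoring Horn triples.

\begin{proposition}
\label{P:fact}
Let $R$ be a Schreier domain. Up to unit factors, every Horn triple $(a,b,c)$ over $R$ has the form described in Proposition~\ref{P:univ}. If it is nonsingular, the $x_l$ can be taken nonzero.
\end{proposition}
\textbf{Proof.}
Consider the relations (\ref{E:horn}), together with $a_{i+1}\mid a_i,$ $b_{i+1}\mid b_i$ and $c_{i+1}\mid c_i.$ We apply Lemma~\ref{L:riesz} to the list of all nonzero terms of $a,b,c,$ and to those of these relations which involve only nonzero terms. We get nonzero elements $x_1,\dots,x_k,$ and exponents $\alpha^l_i,\beta^l_i,\gamma^l_i$ at the places of the nonzero terms. At the other places we put $\infty.$

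Each $(\alpha^l,\beta^l,\gamma^l)$ is a numerical Horn triple. Indeed, if the right side of one of our relations has a zero factor, the corresponding inequality has right side $\infty.$ Otherwise the left side has no zero factor either, and the inequality comes from Lemma~\ref{L:riesz}. Using Lemma~\ref{L:fin}, we make these triples finite without changing the exponents of the nonzero terms. This proves the proposition for a nonsingular triple.

In general, let $n_a,n_b,n_c$ be the numbers of zero terms of $a,b,c.$ By (\ref{E:weyl}), $a_ib_n\mid c_i$ and $a_nb_i\mid c_i$ for all $i.$ Moreover $c_{n_a+n_b+1}$ divides $a_{n_a+1}b_{n_b+1}\not=0$ if $n_a+n_b<n.$ Hence
\[\max(n_a,n_b)\leq n_c\leq\min(n,n_a+n_b).\]
So there are two subsets of $\{1,\dots,n\},$ with $n_a$ and $n_b$ elements, whose union has $n_c$ elements. Let $\alpha^0,$ $\beta^0$ and $\gamma^0$ be the nonincreasing rearrangements of their characteristic vectors and of the sum of these vectors. This triple is realized by diagonal matrices over a discrete valuation ring, so it is a numerical Horn triple. Its nonzero terms are exactly at the places of the zero terms of $(a,b,c).$ We adjoin it to the family, with $x_0=0.$ \qed

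\bigskip
For the converse we use a family of triples which detects primal elements. The connection between primal elements and matrices of rank one is classical (see \cite{Coh} and \cite{McRu}). The parameter $t$ will be needed in section~\ref{S:nons}.

\begin{lemma}
\label{L:test}
Let $R$ be a domain, and let $x,y,z,w,t\in R$ with $xy=zw\not=0.$ Put $\tau=xyzt$ and
\[a=(\tau,x,1),\qquad b=(\tau,y,1),\qquad c=(\tau w,\tau,z).\]
\begin{enumerate}
\item $(a,b,c)$ is a Horn triple.
\item If $t$ belongs to the Jacobson radical of $R$ and $(a,b,c)$ is realizable, then $z$ is the product of a divisor of $x$ and a divisor of $y.$
\end{enumerate}
\end{lemma}
\textbf{Proof.}
(1) Clearly $a,b,c$ are chains. Suppose that $t\not=0.$ The triple is nonsingular and $\prod a_i\prod b_i=\prod c_i.$ Since $n=3,$ it is enough to check (\ref{E:weyl}). The first relations are
\[\tau w\mid\tau^2,\quad\tau\mid\tau x,\quad\tau\mid\tau y,\quad z\mid\tau,\quad z\mid xy,\]
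and the second ones are
\[\tau\mid\tau w,\quad xy\mid\tau w,\quad x\mid\tau,\quad y\mid\tau,\quad 1\mid z.\]
All of them hold. For $t=0,$ we apply this to $t=X$ in $R[X]$ and then put $X=0.$

(2) After reversing the order of the indices, we have $U,V,W\in\GL_3(R)$ with
\[\diag(1,x,\tau)\,U\diag(1,y,\tau)=V\diag(z,\tau,\tau w)\,W.\]
Let $(\xi_1,\xi_2,\xi_3)^T$ be the first column of $V$ and $(\eta_1,\eta_2,\eta_3)$ the first row of $W.$ Both are unimodular, and the right side is congruent to $(z\xi_i\eta_j)$ modulo $\tau.$ The third row and the third column of the left side vanish modulo $\tau.$ It follows that $\xi_3,\eta_3\in tR.$ As $t$ lies in the Jacobson radical, $\xi=(\xi_1,\xi_2)^T$ and $\eta=(\eta_1,\eta_2)$ are unimodular. If $U_0$ is the upper left $2\times2$ block of $U,$ then
\begin{equation}\label{E:block}
\diag(1,x)\,U_0\diag(1,y)\equiv z\,\xi\eta\pmod\tau.
\end{equation}
Let $\delta=\det U_0.$ Taking determinants we get $xy\delta\in\tau R,$ whence $\delta\in ztR.$

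Now we factor $U_0$ modulo $zt.$ The third column of the adjugate of $U$ is unimodular and has the form $(k_1,k_2,\delta)^T.$ So $k=(k_1,k_2)^T$ is unimodular, and
\[U_0k=-\delta\,(U_{13},U_{23})^T\equiv0\pmod{zt}.\]
Choose a row $l=(l_1,l_2)$ with $lk=1,$ and put $m=(-l_2,l_1)^T$ and $s=(-k_2,k_1).$ Then $kl+ms$ is the identity matrix. So $U_0\equiv rs\pmod{zt},$ where $r=U_0m.$ The row $s$ is unimodular. The entries of $U_0$ generate $R,$ because each term of the expansion of $\det U$ contains one of them. Hence the column $r$ is unimodular modulo $zt,$ and therefore unimodular.

Put $r'=(r_1,xr_2)^T$ and $s'=(s_1,ys_2).$ By (\ref{E:block}),
\[r's'\equiv z\,\xi\eta\pmod{zt}.\]
In particular $z$ divides every $r'_is'_j.$ Choose a row $\xi^*$ and a column $\eta^*$ with $\xi^*\xi=\eta\eta^*=1,$ and put $f=\xi^*r'$ and $g=s'\eta^*.$ Then $fg\in z(1+tR),$ so $fg$ is an associate of $z.$ Hence $fg$ divides $r'_ig$ and $fs'_j$ for all $i,j.$ Since $fg\not=0,$ we deduce that $f$ divides $r_1$ and $xr_2,$ and that $g$ divides $s_1$ and $ys_2.$ As $r$ and $s$ are unimodular, $f\mid x$ and $g\mid y.$ Multiplying $f$ by a unit, we get $z=fg.$ \qed

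\bigskip
\textbf{Proof of Theorem~\ref{T:main}.}
(1) $\Rightarrow$ (2). A realizable triple is a Horn triple by Proposition~\ref{P:nec}. A Horn triple is realizable by Propositions~\ref{P:fact} and~\ref{P:univ}.

(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1). Lemma~\ref{L:test}, with $t=0,$ shows that every nonzero element of $R$ is primal. \qed

\bigskip
In particular, an integrally closed noetherian domain satisfies (P1) if and only if it is factorial.

A matrix over a GCD domain may have no Smith normal form. According to C. H\"agg and A. M\"ortberg \cite{HaMo}, this happens even over some B\'ezout domains. However, an $n\times n$ matrix $A$ over a GCD domain always has \textit{invariant factors} $a_1,\dots,a_n,$ defined up to units. If $d_k$ is the gcd of its $k\times k$ minors and $d_0=1,$ then $a_{n+1-k}=d_k/d_{k-1}$ when $k$ is at most the rank of $A,$ and $a_{n+1-k}=0$ otherwise. The product problem has the same answer for these invariants.

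\begin{corollary}
\label{C:gcd}
Let $R$ be a GCD domain, for instance an elementary divisor domain, a B\'ezout domain or a factorial domain. Three chains $a,b,c$ of length $n$ are the invariant factors of $n\times n$ matrices $A,$ $B$ and $AB$ over $R$ if and only if they satisfy \textnormal{(\ref{E:horn})}. In this case $A$ and $B$ can be chosen so that $A,$ $B$ and $AB$ have Smith normal forms.
\end{corollary}
\textbf{Proof.}
The sufficiency and the last assertion follow from Theorem~\ref{T:main}.

Conversely, $F^\times/R^\times$ is an abelian lattice-ordered group, so it is a subdirect product of totally ordered groups. Each projection defines a valuation $v$ of $F$ such that $v(\gcd(x,y))=\min(v(x),v(y)),$ and $R$ is the intersection of the rings of these valuations. (If $R$ is a field we take the trivial valuation.) Over each of these valuation rings, $A,$ $B$ and $AB$ keep their invariant factors, so they are equivalent to $D_a,$ $D_b$ and $D_c.$ By Proposition~\ref{P:nec}, the relations (\ref{E:horn}) hold in each of these rings, and hence in $R.$ \qed

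\section{Nonsingular matrices and extensions of modules}
\label{S:nons}
If $t$ is a nonzero nonunit of a domain $R,$ we put $R\langle t\rangle=(1+tR)^{-1}R.$ Then $t$ belongs to the Jacobson radical of $R\langle t\rangle,$ and the natural map $R/tR\rightarrow R\langle t\rangle/tR\langle t\rangle$ is an isomorphism.

\begin{theorem}
\label{T:nons}
For an integrally closed domain $R,$ the following conditions are equivalent:
\begin{enumerate}
\item $R\langle t\rangle$ is a Schreier domain for every nonzero nonunit $t.$
\item A nonsingular triple of any length is realizable over $R$ if and only if it is a Horn triple.
\item Every nonsingular Horn triple of length $3$ is realizable over $R.$
\end{enumerate}
\end{theorem}
\textbf{Proof.}
(1) $\Rightarrow$ (2). By Proposition~\ref{P:nec}, we only have to realize a nonsingular Horn triple $(a,b,c).$ After multiplying $c_1$ by a unit, we may assume that $\prod a_i\prod b_i=\prod c_i.$ Let $t$ be this product. If $t$ is a unit, identity matrices realize the triple.

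Otherwise, Propositions~\ref{P:fact} and~\ref{P:univ} give an $R\langle t\rangle$-hive whose boundary is $(a,b,c)$ up to units of $R\langle t\rangle.$ A hive remains a hive when its values are multiplied by units, so we may assume that the boundary is exactly $(a,b,c).$ By Theorem~\ref{T:hive}, $D_aUD_b=VD_cW$ with special matrices over $R\langle t\rangle.$ We choose special matrices $U_1,V_1,W_1$ over $R$ which are congruent to $U,V,W$ modulo $t.$ Then
\[V_1^{-1}D_aU_1D_bW_1^{-1}=D_c+tX\]
for some matrix $X$ over $R.$ Each $c_i$ divides $t,$ so $D_c+tX=D_cY$ for some matrix $Y$ over $R.$ Taking determinants we get $\pm t=t\det Y.$ Hence $Y\in\GL_n(R),$ and $D_aU_1D_b=V_1D_c(YW_1).$

(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1). The localization $R\langle t\rangle$ is integrally closed. Suppose that $xy=zw\not=0$ in $R\langle t\rangle.$ Multiplying the four elements by a common denominator, which is a unit of $R\langle t\rangle,$ we may assume that they lie in $R.$ The triple of Lemma~\ref{L:test} is then a nonsingular Horn triple over $R.$ It is realizable over $R,$ and so over $R\langle t\rangle.$ The second part of the lemma, applied to $R\langle t\rangle,$ gives the required factorization of $z.$ \qed

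\bigskip
For a chain $a,$ let $M(a)=R/Ra_1\oplus\dots\oplus R/Ra_n.$ We can now extend Klein's theorem on extensions of modules \cite{Kle}.

\begin{corollary}
\label{C:ext}
Let $R$ be an integrally closed domain which satisfies the conditions of Theorem~\ref{T:nons}, for instance a Schreier domain, and let $(a,b,c)$ be a nonsingular triple. There exists an exact sequence
\[0\rightarrow M(b)\rightarrow M(c)\rightarrow M(a)\rightarrow0\]
if and only if $(a,b,c)$ is a Horn triple.
\end{corollary}
\textbf{Proof.}
A Horn triple is realized by nonsingular matrices $A$ and $B.$ Multiplication by $A$ induces an exact sequence
\[0\rightarrow R^n/BR^n\rightarrow R^n/ABR^n\rightarrow R^n/AR^n\rightarrow0,\]
which has the required form.

Conversely, $R$ is the intersection of its valuation overrings $\mathcal O.$ Each of them is torsion-free, so $\mathrm{Tor}^R_1(M(a),\mathcal O)=0$ and the given sequence stays exact after tensoring with $\mathcal O.$ Hence we may assume that $R$ is a valuation domain. The inverse image in $R^n$ of the submodule $M(b)$ of $R^n/D_cR^n$ is finitely generated and has rank $n.$ So it is free, and equal to $AR^n$ for a nonsingular matrix $A.$ Then $D_c=AB$ for some matrix $B,$ and the cokernels of $A$ and $B$ are isomorphic to $M(a)$ and $M(b).$ Over a valuation domain, an $n\times n$ matrix has a Smith normal form, which is determined by the Fitting ideals of its cokernel. So $(a,b,c)$ is realizable, and Proposition~\ref{P:nec} applies. \qed

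\bigskip
Our next example shows that (P2) is strictly weaker than (P1).

\begin{example}
\label{E:ded}
\textnormal{Let $R$ be a Pr\"ufer domain in which each nonzero element lies in only finitely many maximal ideals, for instance a Dedekind domain. Each $R\langle t\rangle$ is a semilocal Pr\"ufer domain, hence a B\'ezout domain. So $R$ satisfies (P2). In $D=\mathbb Z[\sqrt{-5}],$ the irreducible element $z=1+\sqrt{-5}$ divides $2\cdot3$ but divides neither factor. By Lemma~\ref{L:test}, the Horn triple $((0,2,1),(0,3,1),(0,0,z))$ is not realizable over $D.$}
\end{example}

If the Jacobson radical of an integrally closed domain $R$ contains an element $t\not=0,$ then $R\langle t\rangle=R,$ and (P1) and (P2) are equivalent. This leads to a failure of the local-global principle for nonsingular matrices.

\begin{example}
\textnormal{Let $D$ and $z$ be as in Example~\ref{E:ded}, let $Q$ be the quotient field of $D,$ and let $R=D+XQ[[X]].$ Then $R$ is a Pr\"ufer domain and $X$ lies in its Jacobson radical. By taking constant terms, we see that $z$ is not the product of a divisor of $2$ and a divisor of $3$ in $R.$ Put $\tau=6zX$ and $w=1-\sqrt{-5}.$ By Lemma~\ref{L:test}, $((\tau,2,1),(\tau,3,1),(\tau w,\tau,z))$ is a nonsingular Horn triple which is not realizable over $R.$ By Theorem~\ref{T:main}, it is realizable over $R_P$ for every prime ideal $P.$}
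\end{example}

Lemma~\ref{L:test} does not require $R$ to be integrally closed. So all nonzero elements are primal in any domain which satisfies (P1). Whether the converse is true for domains which are not integrally closed is left open.

\end{document}
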